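\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bG}{\mathbb G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\title{Random walk on critical percolation clusters\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

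\begin{document}
\maketitle

\begin{abstract}
We study simple random walk on the incipient infinite cluster of bond
percolation on a unimodular transitive graph. If the critical cluster has at
least $v$ vertices with probability $O(v^{-1/\delta})$, then, up to logarithms,
the walk visits between $n^{\delta/(2\delta-1)}$ and $n^{\delta/(\delta+1)}$
vertices in $n$ steps. When $\delta=2$, both bounds equal the Alexander--Orbach
value $n^{2/3}$. Combined with the recent polynomial bound on the one-arm
probability, this places the lower spectral dimension strictly between $1$ and
$2$ on $\Z^d$ for every $d\ge2$, including $d=3,4,5$. For the unconditioned
cluster, we prove that the mean range is at least of order $n^{1/3}$, with
equality exactly when the volume tail is mean-field. We also prove that for
$d=3,4,5$ the mean square displacement is at least $n^{(6-d)/(3d)}$ up to
logarithms, in contrast to the bound $O(\log n)$ in the mean-field regime.
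\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

De Gennes \cite{Genn76} proposed random walk on a percolation cluster as a model
of transport in a disordered medium. Alexander and Orbach \cite{AO82}
conjectured that, on a large critical cluster in any dimension $d\ge 2$, the
walk visits about $n^{2/3}$ vertices in $n$ steps, and that the spectral
dimension is $\frac43$. The usual setting for this conjecture is the incipient
infinite cluster (IIC), a critical cluster conditioned to be infinite.

The conjecture is well understood in high dimensions. Barlow, J\'arai, Kumagai
and Slade \cite{BJKS08} proved it for spread-out oriented percolation with
$d>6$, by reducing it to estimates of volume and effective resistance. Kozma and
Nachmias \cite{KN09} proved it for unoriented percolation in the regime covered
by the lace expansion, and the scaling limit of the walk in that regime has now
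been identified \cite{BH26,CCF26}. In the plane, subdiffusivity is due to Kesten
\cite{Kest86}, and a scaling limit on the triangular lattice was obtained in
\cite{DMMY26}. The conjecture is expected to be false for $d<6$, although
simulations give values close to $\frac43$. For oriented branching random walk,
the failure of the high-dimensional resistance estimate below six dimensions was
proved in \cite{JN14}. For Bernoulli percolation with $d=3,4,5$, we know of no
previous nontrivial bound on the spectral dimension.

In this paper we prove bounds that need neither planarity nor a mean-field
hypothesis. Suppose that the critical cluster $\Cc$ satisfies
$\bP_{p_c}(|\Cc|\ge v)=O(v^{-1/\delta})$. We show that the lower spectral
dimension of the IIC obeys
\begin{equation}\label{e:bracket}
  \frac{2\delta}{2\delta-1}\;\le\;\underline d_s\;\le\;\frac{2\delta}{\delta+1}.
\end{equation}
The harmonic mean of the two endpoints is $\frac43$ for every $\delta$, and the
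interval shrinks to that point as $\delta\downarrow2$. Thus the
Alexander--Orbach conjecture is correct up to an error of order $\delta-2$.

The reason is as follows. Let $m(v)=\bE_{p_c}[\,|\Cc|\wedge v\,]$. On any
transitive graph, a neighbourhood of the root of the IIC with volume $v$ has
intrinsic radius at most about $m(v)$, and it contains at least about $v/m(v)$
cut edges in series. The resistance across it therefore lies between these two
numbers. Their geometric mean is $\sqrt v$, which is the resistance predicted by
Alexander and Orbach.

We also treat the problem in de Gennes' form, where the walk starts at a fixed
vertex and the cluster is not conditioned. Here we prove that in dimensions
$3$, $4$ and $5$ the walk does not have mean-field behaviour: its mean square
displacement grows at least like an explicit power of time.

Our results do not settle the Alexander--Orbach conjecture for $2\le d\le5$. In
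particular, we neither prove that the spectral dimension exists in these
dimensions nor exclude the value $\frac43$.

\subsection{Random walk on a unimodular random graph}\label{sec-rw}

We first state results for a general random graph. Let $\Gamma=(G,E)$ be a
connected graph, finite or infinite, whose degrees $\mu_x$ are at most $\Delta$.
We write $d(x,y)$ for the graph distance and $B(x,r)=\{y:d(x,y)\le r\}$. Let $X$
be simple random walk on $\Gamma$, with law $P^x$ when started at $x$. If
$\Gamma$ has no edges, the walk stays where it is. Set
\[
  p_n(x,y)=\frac{P^x(X_n=y)}{\mu_y},\qquad
  g_n(x)=\sum_{t=0}^nP^x(X_t=x),\qquad
  W_n=\{X_0,\dots,X_n\}.
\]
The graph has a root $0$, and we abbreviate $B(r)=B(0,r)$ and $g_n=g_n(0)$. The
\emph{lower spectral dimension} is
\[
  \underline d_s=\liminf_{n\to\infty}\frac{-2\log p_{2n}(0,0)}{\log n}.
\]
When this is a limit, it is the spectral dimension $d_s$.

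\begin{defn}\label{def-encl}
A \emph{$k$-enclosure} is a sequence of finite connected vertex sets
$A_1\subseteq\dots\subseteq A_k$, with $0\in A_1$, such that at most one edge
leaves each $A_i$, and no edge leaves $A_i$ for two different indices $i$. Let
$V_k$ be the least value of $|A_k|$ over all $k$-enclosures, with $V_k=\infty$
if there is none.
\end{defn}

If $\Gamma$ is finite we may take every $A_i=G$, so $V_k\le|G|$.

Now let $(\Gamma,0)$ be random, with law $\bP$. We write $P^*$ for the joint law
of the graph and the walk started at $0$, and $E^*$ for its expectation. The
random graph is \emph{unimodular} \cite{AL07} if
$\bE\sum_yF(\Gamma,0,y)=\bE\sum_yF(\Gamma,y,0)$ for every non-negative
measurable function $F$ of isomorphism classes of doubly rooted graphs.

\begin{ass}\label{ass}
The graph $(\Gamma,0)$ is unimodular and infinite, with degrees at most
$\Delta$. There are $A\ge1$ and $\delta\in[2,\infty)$ such that, for all
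integers $r,k\ge1$ and all real $v\ge1$,\\[2pt]
(1) $\bP(|B(r)|\le v)\le A\,v^{1-1/\delta}/r$,\\[2pt]
(2) $\bP(V_k>v)\le A\,k\,v^{-1/\delta}$.
\end{ass}

Unlike the hypotheses of \cite{BJKS08,KM08}, these do not ask for matching upper
and lower bounds on the volume or the resistance. Define
\begin{equation}\label{e:alpha}
  \alpha_-=\frac{\delta}{2\delta-1},\qquad \alpha_+=\frac{\delta}{\delta+1},
\end{equation}
so that $\frac12<\alpha_-\le\frac23\le\alpha_+<1$.

\begin{theorem}\label{thm-means}
Under Assumption~\ref{ass}, there is a constant $C=C(A,\delta,\Delta)$ such that
for all $n\ge1$,
\[
  E^*|W_n|\le Cn^{\alpha_+},\qquad
  E^*\big[|W_n|^{-1}\big]\le Cn^{-\alpha_-},\qquad
  \bE\,p_{2n}(0,0)\le Cn^{-\alpha_-}.
\]
\end{theorem}

\begin{theorem}\label{thm-as}
Under Assumption~\ref{ass}, the following hold $P^*$-almost surely.\\
(a) For all large $n$,
\begin{equation}\label{e:range}
  n^{\alpha_-}(\log n)^{-2}\le|W_n|\le n^{\alpha_+}(\log n)^2.
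\end{equation}
(b) For all large $n$, we have $p_{2n}(0,0)\le n^{-\alpha_-}(\log n)^2$ and
\begin{equation}\label{e:green}
  n^{1-\alpha_+}(\log n)^{-2}\le g_n\le n^{1-\alpha_-}(\log n)^2.
\end{equation}
(c) $2\alpha_-\le\underline d_s\le2\alpha_+$.\\
(d) If Assumption~\ref{ass} holds for every $\delta>2$, with $A$ depending on
$\delta$, then $d_s$ exists and equals $\frac43$, and
$\log|W_n|/\log n\to\frac23$.
\end{theorem}

\subsection{The IIC}\label{sec-iic}

Let $\bG$ be an infinite connected vertex-transitive graph of degree $\Delta$,
with a marked vertex $0$ and with $p_c<1$. We assume that $\bG$ is unimodular,
as every Cayley graph is. Let $\bP_p$ be the law of Bernoulli bond percolation
on $\bG$, and let $\Cc$ be the open cluster of $0$, regarded as a rooted graph.
Balls, enclosures and the walk always refer to $\Cc$, and $|\Cc|$ is its number
of vertices. The susceptibility $\chi(p)=\bE_p|\Cc|$ is finite for $p<p_c$ and
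diverges as $p\uparrow p_c$ \cite{AN84,AV08}. For $p<p_c$, put
\[
  \bQ_p(F)=\frac{\bE_p[\,|\Cc|\,;F\,]}{\chi(p)}
          =\frac1{\chi(p)}\sum_z\bP_p(F\cap\{0\conn z\}).
\]
An \emph{IIC measure} is a weak limit $\bQ$ of $\bQ_p$ along a sequence
$p\uparrow p_c$. Such limits exist by compactness, and our results apply to all
of them. This is one of the constructions of van der Hofstad and J\'arai
\cite{HJ04}, who proved that the limit is unique in high dimensions. Recall that
\[
  m(v)=\bE_{p_c}[\,|\Cc|\wedge v\,].
\]

\begin{theorem}\label{thm-iic}
Under any IIC measure $\bQ$, the cluster $\Cc$ is infinite and unimodular, and
for all integers $r\ge0$, $k\ge1$ and all real $v\ge1$,
\begin{equation}\label{e:two}
  \bQ(|B(r)|\le v)\le\frac{m(v)}{r+1},\qquad
  \bQ(V_k>v)\le\frac{2k\,m(v)}{v}.
\end{equation}
In particular, suppose that for some $\delta\ge2$ and $C<\infty$,
\begin{equation}\label{e:tail}
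  \bP_{p_c}(|\Cc|\ge v)\le Cv^{-1/\delta}\qquad(v\ge1).
\end{equation}
Then the IIC satisfies Assumption~\ref{ass}, and the conclusions of
Theorems~\ref{thm-means} and~\ref{thm-as} hold for it.
\end{theorem}

\begin{cor}\label{cor-AO}
If $\bP_{p_c}(|\Cc|\ge v)\le v^{-1/2+o(1)}$, then the Alexander--Orbach
conjecture holds on the IIC: almost surely, $d_s=\frac43$ and
$|W_n|=n^{2/3+o(1)}$.
\end{cor}

For nearest-neighbour percolation on $\Z^d$ with $d\ge2$, there are $c,C>0$ such
that
\begin{equation}\label{e:onearm}
  \bP_{p_c}\big(0\conn\partial[-r,r]^d\big)\le Cr^{-c}\qquad(r\ge1).
\end{equation}
This is classical for $d=2$ \cite[Section~11.7]{Grim99}. For $d\ge3$ it is the
main theorem of the recent preprint \cite{Poly26}. A cluster with more than
$(2r+1)^d$ vertices reaches $\partial[-r,r]^d$, so \eqref{e:onearm} gives
\eqref{e:tail} for some finite $\delta$. We obtain the following corollary,
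which is the only statement in the paper that uses \eqref{e:onearm}.

\begin{cor}\label{cor-Zd}
For every $d\ge2$ there is $\eps=\eps(d)>0$ such that, on the IIC of
nearest-neighbour percolation on $\Z^d$, almost surely for all large $n$,
\[
  n^{\frac12+\eps}\le|W_n|\le n^{1-\eps},\qquad
  p_{2n}(0,0)\le n^{-\frac12-\eps},\qquad g_n\ge n^{\eps}.
\]
Moreover, $1+2\eps\le\underline d_s\le2-2\eps$.
\end{cor}

\subsection{The unconditioned cluster}\label{sec-uncond}

We now sample $\Cc$ from $\bP_{p_c}$, and write $E^*_{p_c}$ for the average over
both the cluster and the walk. In this setting the high-dimensional exponent of
the range is $\frac13$. It turns out to be a lower bound on every graph, and to
characterise the mean-field volume tail.

\begin{theorem}\label{thm-range}
Let $\bG$ be as in Section~\ref{sec-iic}.\\
(a) There is $c>0$ such that $E^*_{p_c}|W_n|\ge cn^{1/3}$ for all $n\ge1$.\\
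(b) $E^*_{p_c}|W_n|=O(n^{1/3})$ if and only if
$\bP_{p_c}(|\Cc|\ge v)=O(v^{-1/2})$.\\
(c) $E^*_{p_c}|W_n|=n^{1/3+o(1)}$ if and only if
$\bP_{p_c}(|\Cc|\ge v)\le v^{-1/2+o(1)}$.
\end{theorem}

For the last theorem, let $\bG$ have vertex set $\Z^d$ and edges $\{x,y\}$ with
$0<\|x-y\|_1\le L$, where $L\ge1$ is fixed. The nearest-neighbour model is the
case $L=1$. We write $|x|$ for the Euclidean norm.

\begin{theorem}\label{thm-msd}
Let $d\in\{3,4,5\}$ and $L\ge1$. For all large $n$,
\begin{equation}\label{e:msd}
  E^*_{p_c}|X_n|^2\ge n^{\frac{6-d}{3d}}(\log n)^{-6}.
\end{equation}
\end{theorem}

The exponents in \eqref{e:msd} are $\frac13$, $\frac16$ and $\frac1{15}$.

\begin{rem}
If $d>6$ and $L$ is large, or if $d\ge11$ and $L=1$, then \eqref{e:onearm} holds
with $c=2$ \cite{KN11,FH17}. Since $|X_n|$ is at most the smaller of $Ln$ and
the radius of $\Cc$, this gives $E^*_{p_c}|X_n|^2=O(\log n)$. So the mean square
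displacement of the spread-out model changes from polynomial to at most
logarithmic growth as $d$ passes through six.
\end{rem}

\subsection{Further examples}

\begin{example}
(i) The triangle condition implies \eqref{e:tail} with $\delta=2$ \cite{BA91}.
Theorem~\ref{thm-iic} then recovers the value $d_s=\frac43$ of \cite{KN09}, and
also gives $E^*|W_n|\asymp n^{2/3}$. This case is not new in substance, since
the intrinsic estimates used in \cite{KN09} can be deduced from the mean-field
volume tail with the help of \cite{Hutc22,Sapo10}.

\smallskip\noindent
(ii) For $d=6$, the volume tail is predicted to be $v^{-1/2}$ times a power of
$\log v$. By Corollary~\ref{cor-AO}, any bound of this form implies the
Alexander--Orbach conjecture.

\smallskip\noindent
(iii) For $d=5$, numerical estimates put $\delta$ near $2.4$. With this value,
\eqref{e:bracket} reads approximately $1.26\le\underline d_s\le1.41$.

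\smallskip\noindent
(iv) Hutchcroft \cite{Hutc20} proved \eqref{e:tail}, for some finite $\delta$,
on every unimodular transitive graph of exponential growth. The conclusions of
Corollary~\ref{cor-Zd} therefore hold on these graphs.

\smallskip\noindent
(v) If $\bP_{p_c}(|\Cc|=\infty)=0$, then $m(v)/v\to0$. By \eqref{e:two}, every
$V_k$ is then finite, so the IIC is recurrent. By \cite{OAI26}, this applies to
every graph considered in Section~\ref{sec-iic}.
\end{example}

The paper is organised as follows. Section~\ref{sec-walk} proves
Theorems~\ref{thm-means} and~\ref{thm-as}. Section~\ref{sec-verify} states two
percolation estimates and deduces Theorems~\ref{thm-iic} and~\ref{thm-range}
from them. These estimates are proved in Sections~\ref{sec-vol}
and~\ref{sec-res}. Section~\ref{sec-disp}, which is independent of the others,
proves Theorem~\ref{thm-msd}.

Several ideas come from earlier work. Cut edges are used to bound resistances in
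\cite{BJKS08,KN09}, and the breadth-first decomposition of
Section~\ref{sec-vol} is familiar from \cite{KN09}. Section~\ref{sec-res} is a
volume version of Menshikov's lemma on the sausages between pivotal edges
\cite[Section~5.2]{Grim99}. In Section~\ref{sec-disp}, the bound on the volume
of a cluster in a box uses a splitting argument of Hutchcroft \cite{Hutc21}. The
dimension six enters there as it does in the hyperscaling inequalities of
\cite{CC87,Tasa87} and in the bound $d/3$ on the one-arm exponent \cite{DM23}.

The letters $c,C$ stand for positive finite constants, which may depend on the
graph and on the constants in the hypotheses, and may differ between
occurrences.

\section{Random walk estimates}\label{sec-walk}

\subsection{A fixed graph}

In this section $\Gamma$ is a fixed connected graph with at least one edge. Let
\[
  \Ec(f)=\sum_{\{x,y\}\in E}|f(x)-f(y)|^2=\langle f,(I-P)f\rangle,
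\]
where $P$ is the transition operator and the inner product is that of
$\ell^2(\mu)$. Our estimates all pass through the quantity
\begin{equation}\label{e:Mdef}
  M_n(x)=\inf\big\{n\,\Ec(f)+\langle f,f\rangle:\ f\in\ell^2(\mu),\ f(x)=1\big\},
  \qquad n\ge1.
\end{equation}
It is non-decreasing in $n$, and we write $M_n=M_n(0)$. In electrical terms,
$n/M_n(x)$ is the resistance from $x$ to the ground when each vertex $y$ is
grounded through a conductance $\mu_y/n$. Let
\[
  q_t(x)=P^x(X_s\ne x\text{ for }1\le s\le t),\qquad q_0(x)=1.
\]

\begin{lemma}\label{lem-M}
For all $x$ and all $n\ge1$,
\begin{gather}
  \frac{(n+1)\mu_x}{2M_n(x)}\le g_n(x)\le\frac{3(n+1)\mu_x}{M_n(x)},
  \label{e:gM}\\
  p_{2n}(x,x)\le\frac6{M_n(x)},\label{e:pM}\\
  \tfrac13M_n(x)\le\mu_x\sum_{t=0}^nq_t(x)\le4M_n(x).\label{e:qM}
\end{gather}
\end{lemma}

\begin{proof}
Let $s=n/(n+1)$. The quadratic form in \eqref{e:Mdef} is that of the positive
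definite operator $H=(n+1)(I-sP)$. With $e_x=1_{\{x\}}/\mu_x$, the constraint is
$\langle f,e_x\rangle=1$, so the infimum is $\langle e_x,H^{-1}e_x\rangle^{-1}$.
Expanding the inverse gives
\[
  \sum_{t\ge0}s^tP^x(X_t=x)=\frac{(n+1)\mu_x}{M_n(x)}.
\]
The left side is at least $s^ng_n(x)\ge g_n(x)/e$. By the strong Markov
property, the expected number of visits to $x$ during any $n+1$ consecutive
times is at most $g_n(x)$. Since $s^{n+1}\le1/e$, the left side is at most
$g_n(x)/(1-1/e)$. This proves \eqref{e:gM}.

By the spectral theorem, $p_{2t}(x,x)$ is non-increasing in $t$. Hence
\[
  (n+1)p_{2n}(x,x)\le\frac{g_{2n}(x)}{\mu_x}\le\frac{3(2n+1)}{M_{2n}(x)},
\]
which gives \eqref{e:pM}.

Decomposing according to the last visit to $x$ gives
$\sum_{t=0}^NP^x(X_t=x)q_{N-t}(x)=1$ for each $N$. Summing this over $N\le n$,
and over $N\le2n$, we find that
\[
  n+1\le g_n(x)\sum_{t=0}^nq_t(x)\le2n+1.
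\]
Now \eqref{e:qM} follows from \eqref{e:gM}.
\end{proof}

\begin{lemma}\label{lem-geom}
(a) For every integer $r\ge1$, $M_n\ge\frac14\min\{|B(r)|,\,n/r\}$.\\
(b) Let $v\ge1$. If $v\ge n$, or if $V_{\lceil n/v\rceil}\le v$, then
$M_n\le2\Delta v$.
\end{lemma}

\begin{proof}
(a) Let $f(0)=1$. If $f\ge\frac12$ on $B(r)$, then
$\langle f,f\rangle\ge\frac14|B(r)|$. Otherwise $f$ drops by at least $\frac12$
along a path of length at most $r$, and the Cauchy--Schwarz inequality gives
$\Ec(f)\ge1/(4r)$.

(b) The choice $f=1_{\{0\}}$ gives $M_n\le(n+1)\Delta$, which settles the case
$v\ge n$. Otherwise let $k=\lceil n/v\rceil$, take a $k$-enclosure with
$|A_k|\le v$, and put $f=k^{-1}\sum_{i=1}^k1_{A_i}$. This function changes by
$1/k$ across at most $k$ edges, and is constant across the others. Hence
$M_n\le n/k+\Delta v\le2\Delta v$.
\end{proof}

\subsection{Random graphs}

If $\Gamma$ is a single vertex, we set $M_n=0$.

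\begin{lemma}\label{lem-range}
Let $(\Gamma,0)$ be unimodular, with degrees at most $\Delta$. Then
\begin{equation}\label{e:WM}
  \tfrac13\,\bE M_n\le E^*\big[\mu_0|W_n|\big]\le4\,\bE M_n .
\end{equation}
If $\Gamma$ is infinite, then also
$E^*[|W_n|^{-1}]\le6\Delta^2\,\bE[M_n^{-1}]$.
\end{lemma}

\begin{proof}
The function $\mu_xP^x(X_t=y)$ is symmetric in $x$ and $y$. Unimodularity
therefore gives
\begin{equation}\label{e:stat}
  E^*[\mu_0F(\Gamma,X_t)]=\bE[\mu_0F(\Gamma,0)]
\end{equation}
for every $t$ and every non-negative function $F$ of rooted graphs.

We count each vertex of $W_n$ at the time of its last visit. By the Markov
property and \eqref{e:stat},
$E^*[\mu_0|W_n|]=\sum_{t=0}^n\bE[\mu_0q_{n-t}(0)]$. So \eqref{e:WM} follows from
\eqref{e:qM}.

Let $N(y)$ be the number of visits to $y$ by time $n$. By the Cauchy--Schwarz
inequality,
\[
  \frac{(n+1)^2}{|W_n|}\le\sum_yN(y)^2
  \le2\sum_{t=0}^n\#\{u\in[t,n]:X_u=X_t\}.
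\]
Multiply by $\mu_0\ge1$ and take expectations. By \eqref{e:stat}, the right side
contributes at most $2(n+1)\bE[\mu_0g_n]$, and we conclude using \eqref{e:gM}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm-means}.}
Let $1\le v\le n$. We apply Lemma~\ref{lem-geom}(a) with
$r=\lfloor n/v\rfloor\ge n/(2v)$, and Lemma~\ref{lem-geom}(b), noting that
$\lceil n/v\rceil\le2n/v$. With Assumption~\ref{ass}, these give
\[
  \bP(M_n<v/4)\le\frac{2Av^{2-1/\delta}}{n},\qquad
  \bP(M_n>2\Delta v)\le\frac{2An}{v^{1+1/\delta}}.
\]
Both inequalities extend to all $v>0$, since $1\le M_n\le2\Delta n$ and $A\ge1$.
Thus, for $\lambda\ge1$,
\[
  \bP(M_n<\lambda^{-1}n^{\alpha_-})\le C\lambda^{-2+1/\delta},\qquad
  \bP(M_n>\lambda n^{\alpha_+})\le C\lambda^{-1-1/\delta}.
\]
Both right sides are integrable on $[1,\infty)$, so
\begin{equation}\label{e:Mmeans}
  \bE[M_n^{-1}]\le Cn^{-\alpha_-},\qquad \bE M_n\le Cn^{\alpha_+}.
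\end{equation}
The theorem follows from Lemma~\ref{lem-range} and \eqref{e:pM}. \qed

\medskip\noindent\emph{Proof of Theorem~\ref{thm-as}.}
Let $Z_n$ be either $|W_n|$ or $M_n$. By Theorem~\ref{thm-means},
\eqref{e:Mmeans} and Markov's inequality, the bounds
\[
  n^{\alpha_-}(\log n)^{-3/2}\le Z_n\le n^{\alpha_+}(\log n)^{3/2}
\]
fail with probability at most $C(\log n)^{-3/2}$. This is summable along
$n=2^j$. Since $Z_n$ is non-decreasing, the Borel--Cantelli lemma shows that the
bounds hold for all large $n$, up to constant factors. With \eqref{e:gM} and
\eqref{e:pM}, this proves (a) and (b).

The lower bound in (c) is immediate from (b). For the rest, we use the fact that
$p_t(0,0)\le p_{2n}(0,0)$ whenever $t\ge2n$, which follows from the spectral
theorem. If $\underline d_s>2\alpha_+$, then $p_t(0,0)=O(t^{-b})$ for some
$b\in(\alpha_+,1)$. This gives $g_n=O(n^{1-b})$, contrary to \eqref{e:green}.

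For (d), let $\delta\downarrow2$ along a sequence. We obtain
$|W_n|=n^{2/3+o(1)}$, $g_n=n^{1/3+o(1)}$ and $p_{2n}(0,0)\le n^{-2/3+o(1)}$.
Given $\eps>0$, put $N=\lceil n^{1+\eps}\rceil$. For large $n$,
\[
  \Delta N\,p_{2n}(0,0)\ge g_N-g_{2n}=N^{1/3+o(1)} .
\]
Since $\eps$ is arbitrary, $d_s=\frac43$. \qed

\section{Verification of Assumption~\ref{ass} for the IIC}\label{sec-verify}

\subsection{Two propositions}

The first proposition says that a cluster is unlikely to continue far beyond a
ball of large radius and small volume.

\begin{prop}\label{prop-vol}
For every $p$, every integer $r\ge0$, every $v\ge1$ and every $w\in[1,\infty]$,
\[
  \bE_p\big[\,|\Cc\setminus B(r)|\wedge w\,;\,|B(r)|\le v\,\big]
  \le\frac{\bE_p[\,|\Cc|\wedge w\,]\;\bE_p[\,|B(r)|\wedge v\,]}{r+1}.
\]
\end{prop}

The second produces cut edges. Let $\Gc$ be a random set of vertices of $\bG$,
independent of the percolation, to which the vertices belong independently with
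arbitrary probabilities. A deterministic set is a special case.

\begin{prop}\label{prop-res}
For $p<p_c$, $k\ge1$ and $v\ge1$,
\[
  \bP_p(V_k>v,\ 0\conn\Gc)\le\frac{2k\,m(v)}{v}\,\bP_p(0\conn\Gc).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm-iic}}

Proposition~\ref{prop-vol} with $w=\infty$ gives
\[
  \bQ_p(|B(r)|\le v)\le\frac v{\chi(p)}+\frac{m(v)}{r+1}.
\]
Proposition~\ref{prop-res} with $\Gc=\{z\}$, summed over $z$, gives
$\bQ_p(V_k>v)\le2k\,m(v)/v$. Both events depend on finitely many edges; for the
second, note that a $k$-enclosure with $|A_k|\le v$ lies within distance $v$ of
the root. Letting $p\uparrow p_c$ along the defining sequence proves
\eqref{e:two}. Letting $r\to\infty$ in \eqref{e:two} shows that $\Cc$ is
infinite.

The cluster is unimodular under $\bP_p$ because $\bG$ is unimodular. It remains
so under $\bQ_p$, since the weight $|\Cc|$ does not depend on the choice of root
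in $\Cc$. Unimodularity is preserved by local weak limits \cite{AL07}.

Finally, \eqref{e:tail} gives
$m(v)=\int_0^v\bP_{p_c}(|\Cc|>t)\,dt\le Cv^{1-1/\delta}$, so \eqref{e:two}
implies Assumption~\ref{ass}. \qed

\medskip
Corollaries~\ref{cor-AO} and~\ref{cor-Zd} now follow from Theorem~\ref{thm-as}.

The two bounds in \eqref{e:two} also constrain $m$. A path from $0$ that leaves
the last set of a $k$-enclosure uses at least $k$ edges, so $|B(k-1)|\le V_k$.
Hence $1\le m(v)/k+2k\,m(v)/v$. With $k=\lceil\sqrt v\,\rceil$ this becomes
\begin{equation}\label{e:AB}
  m(v)\ge\tfrac15\sqrt v\qquad(v\ge1),
\end{equation}
which is the mean-field bound $\delta\ge2$ of Aizenman and Barsky \cite{AB87}.

\subsection{Proof of Theorem~\ref{thm-range}}

By \eqref{e:WM}, and since $|W_n|\ge1$,
\begin{equation}\label{e:WM2}
  c\,\bE_{p_c}[M_n\vee1]\le E^*_{p_c}|W_n|\le1+4\,\bE_{p_c}M_n .
\end{equation}

\noindent\emph{Lower bound.}
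Fix $v\ge1$ and let $r=\lceil m(v)\rceil$. If $|B(r)|>v$, then
$|\Cc|\wedge v=|B(r)|\wedge v$. So Proposition~\ref{prop-vol} with $w=v$ gives
\[
  m(v)\le\Big(1+\frac{m(v)}{r+1}\Big)\bE_{p_c}[\,|B(r)|\wedge v\,]
      \le2\,\bE_{p_c}[\,|B(r)|\wedge v\,].
\]
If $n\ge2v\,m(v)$, then $n/r\ge v$, and Lemma~\ref{lem-geom}(a) gives
$M_n\vee1\ge\frac14(|B(r)|\wedge v)$. Therefore
\begin{equation}\label{e:Wlow}
  E^*_{p_c}|W_n|\ge c\,m(v)\qquad\text{whenever }n\ge2v\,m(v).
\end{equation}
For $n\ge2$, choose $v\ge1$ with $2v\,m(v)=n$. By \eqref{e:AB} we have
$n\le50\,m(v)^3$, and (a) follows.

Next suppose that $E^*_{p_c}|W_n|\le Cn^b$ for all $n$, where $b<1$. Taking
$n=\lceil2v\,m(v)\rceil$ in \eqref{e:Wlow} gives $m(v)\le Cv^{b/(1-b)}$. Since
$\bP_{p_c}(|\Cc|\ge v)\le m(v)/v$, the choices $b=\frac13$ and
$b\downarrow\frac13$ prove the `only if' parts of (b) and (c).

\medskip\noindent\emph{Upper bound.}
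Let each vertex belong to $\Gc$ with probability $1-e^{-1/v}$, and let $p<p_c$.
Given $\Cc$, the probability that $0\conn\Gc$ is $1-e^{-|\Cc|/v}$. Its mean is
at most $m(v)/v$. On the event $\{V_k>v\}$ it exceeds $\frac12$, since then
$|\Cc|>v$. Proposition~\ref{prop-res} thus gives
\[
  \bP_p(V_k>v)\le4k\,\big(m(v)/v\big)^2 .
\]
The event depends on finitely many edges, so the bound also holds at $p_c$.

Assume \eqref{e:tail}. We have $M_n\le\Delta|\Cc|$, as is seen by taking
$f\equiv1$ in \eqref{e:Mdef} when $\Cc$ is finite. With Lemma~\ref{lem-geom}(b),
this yields
\[
  \bP_{p_c}(M_n>2\Delta v)\le C\min\{v^{-1/\delta},\ n\,v^{-1-2/\delta}\}
  \qquad(v\ge1).
\]
We integrate, using the first bound for $v\le n^{\alpha_+}$ and the second for
larger $v$. By \eqref{e:WM2}, the result is
$E^*_{p_c}|W_n|\le Cn^{(\delta-1)/(\delta+1)}$. The choices $\delta=2$ and
$\delta\downarrow2$, together with (a), complete the proofs of (b) and (c). \qed

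\section{Volume estimate: Proof of Proposition~\ref{prop-vol}}\label{sec-vol}

Put $B(-1)=\varnothing$ and $S(s)=B(s)\setminus B(s-1)$. Fix $0\le s\le r$, and
condition on the states of all edges of $\bG$ with an endpoint in $B(s-1)$. This
determines $B(s)$, and the other edges remain independent.

The set $\Cc\setminus B(s-1)$ is the union of the clusters of the vertices of
$S(s)$ in the graph $\bG\setminus B(s-1)$. The size of each of these clusters is
stochastically dominated by $|\Cc|$. Since $t\mapsto t\wedge w$ is subadditive,
the conditional mean of $|\Cc\setminus B(s-1)|\wedge w$ is at most
$|S(s)|\,\bE_p[\,|\Cc|\wedge w\,]$. As $B(s)\subseteq B(r)$, it follows that
\[
  \bE_p\big[\,|\Cc\setminus B(r)|\wedge w\,;\,|B(r)|\le v\,\big]
  \le\bE_p[\,|\Cc|\wedge w\,]\;\bE_p\big[\,|S(s)|\,;\,|B(s)|\le v\,\big].
\]
We now average over $s=0,\dots,r$, and use
\[
  \sum_{s=0}^r|S(s)|\,1_{\{|B(s)|\le v\}}\le|B(r)|\wedge v .
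\]
This proves the proposition. \qed

\section{Resistance estimate: Proof of Proposition~\ref{prop-res}}\label{sec-res}

Adjoin a vertex $g$ to $\bG$, and join it to each vertex $x$ by a \emph{ghost
edge}, which is open if and only if $x\in\Gc$. The edges of the enlarged graph
are independent, and $\{0\conn\Gc\}=\{0\conn g\}$. The word `cluster' continues
to refer to connections that use no ghost edge. All clusters are finite, since
$p<p_c$.

On $\{0\conn g\}$, let $e_1,\dots,e_N$ be the pivotal edges for this event, in
the order in which every open path from $0$ to $g$ crosses them. Only the last
of these can be a ghost edge. For $i\le N$, let $A_i$ be the set of vertices
that remain connected to $0$ when $e_i$ is deleted. For $i>N$, let $A_i=\Cc$. If
$e_i$ is a ghost edge, then $A_i=\Cc$. If $e_i$ is an edge of $\bG$, then it is
the only open edge leaving $A_i$. Hence $A_1,\dots,A_k$ is a $k$-enclosure, and
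$V_k\le|A_k|$.

\subsection{The first sausage}

\begin{lemma}\label{lem-sausage}
Let $U$ be a finite set of vertices of $\bG$, and let $w\notin U$. Delete $U$
from the enlarged graph, and define $A_1$ as above, with $w$ in place of $0$.
Then, in the resulting graph, for all $t\ge0$,
\[
  \bP_p(|A_1|>t,\ w\conn g)\le\bP_p(|\Cc|>t/2)\;\bP_p(w\conn g).
\]
Here $\Cc$ is the cluster of $0$ in the whole of $\bG$.
\end{lemma}

\begin{proof}
Suppose that $w\conn g$ and $|A_1|>t$. Let $y$ be the endpoint of $e_1$ in
$A_1$, or let $y=g$ if there is no pivotal edge. No single open edge separates
$w$ from $y$. By Menger's theorem there are two edge-disjoint open paths from
$w$ to $y$, which are trivial if $y=w$. Let $\gamma_1,\gamma_2$ be these paths,
with the final ghost edge removed if $y=g$. They lie in $A_1$.

Choose an open spanning forest of $A_1$ in which each tree contains exactly one
vertex of $\gamma_1\cup\gamma_2$. No edge of this forest lies on $\gamma_1$ or
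$\gamma_2$. Let $T_j$ be the union of $\gamma_j$ with the trees that meet it.
Each $T_j$ is connected and contains $w$, and together they cover $A_1$. So one
of them, say $T_1$, has more than $t/2$ vertices.

The path $\gamma_2$ has no edge in common with $T_1$. It can be continued to $g$
without using an edge inside $A_1$: either by restoring its ghost edge, or by
crossing $e_1$ and then following an open path outside $A_1$. Thus the event
that the cluster of $w$ has more than $t/2$ vertices occurs disjointly from
$\{w\conn g\}$. The lemma follows from the BK inequality \cite{BK85},
monotonicity in the graph, and transitivity.
\end{proof}

\subsection{Completion of the proof}

Let $A_0=\varnothing$ and $\xi_i=|A_i\setminus A_{i-1}|$. We claim that
\begin{equation}\label{e:xi}
  \bP_p(\xi_i>t\mid0\conn g)\le\bP_p(|\Cc|>t/2)\qquad(i\ge1,\ t\ge0).
\end{equation}
For $i=1$ this is Lemma~\ref{lem-sausage}. For $i\ge2$, we have $\xi_i=0$ unless
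$e_{i-1}$ exists and is an edge of $\bG$. In that case, condition on
$A_{i-1}=U$, on $e_{i-1}=\{u,w\}$ with $u\in U$, and on the states of all edges
with an endpoint in $U$, including ghost edges. Given these states, the
conditioning event occurs exactly when $w\conn g$ in the complement of $U$. So
the remaining edges have the product law conditioned on that connection, and
$A_i\setminus U$ is the set $A_1$ of Lemma~\ref{lem-sausage}. This proves
\eqref{e:xi}.

Integrating \eqref{e:xi} over $t\in[0,v]$ gives
$\bE_p[\xi_i\wedge v\mid0\conn g]\le2m(v)$. If $V_k>v$, then
$\sum_{i=1}^k(\xi_i\wedge v)\ge v$. Markov's inequality now gives
Proposition~\ref{prop-res}. \qed

\section{Displacement estimate: Proof of Theorem~\ref{thm-msd}}\label{sec-disp}

The idea is to find slightly subcritical clusters that are wide in space and are
equilibrated by the walk within time $n$. In Section~\ref{sec-varl} we show that
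such subgraphs force a large mean square displacement in any graph that contains
them. In Section~\ref{sec-good} we show that they are sufficiently common.

We use the following form of translation invariance. If all clusters are finite
and $F(x)\ge0$ is a translation covariant function of $x$ and the configuration,
then
\begin{equation}\label{e:mtp}
  \bE F(0)=\bE\Big[\frac1{|\Cc|}\sum_{x\in\Cc}F(x)\Big].
\end{equation}

\subsection{Two deterministic lemmas}\label{sec-varl}

As before, $\Ec(f)=\sum_{\{x,y\}\in E}|f(x)-f(y)|^2$.

\begin{lemma}\label{lem-K}
Let $\Gamma=(G,E)$ be a finite connected graph with at least one edge, and let
$\phi:G\to\R^d$. There is $f:G\to\R^d$ such that
\[
  \sum_x\mu_x|\phi(x)-f(x)|^2+n\,\Ec(f)
  \le\frac12\sum_x\mu_xE^x|\phi(X_n)-\phi(x)|^2+\Ec(\phi).
\]
\end{lemma}

\begin{proof}
Expand $\phi$ in an orthonormal basis of eigenfunctions of the transition
operator, with eigenvalues $\lambda_i$ and coefficients $b_i\in\R^d$. The
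minimum over $f$ of the left side, and the right side, are respectively
\[
  \sum_i|b_i|^2\frac{n(1-\lambda_i)}{1+n(1-\lambda_i)}
  \qquad\text{and}\qquad
  \sum_i|b_i|^2\big[(1-\lambda_i^n)+(1-\lambda_i)\big].
\]
We compare these term by term. If $\lambda\in[0,1]$, then
$\lambda^n\le e^{-n(1-\lambda)}\le(1+n(1-\lambda))^{-1}$. If $\lambda<0$, the
fraction is at most $1\le1-\lambda$, and $1-\lambda^n\ge0$.
\end{proof}

Let $K$ be a finite connected subgraph of $\bG$. Choose a spanning tree of $K$,
and root it at a centroid $o$, that is, at a vertex whose removal leaves
components with at most $|K|/2$ vertices. We make these choices once for each
translation class of subgraphs. For $x\ne o$, let $a(x)\le|K|/2$ be the number
of descendants of $x$, including $x$ itself. For $x\in K$, let
\[
  \sigma(x)=\sum_ya(y),
\]
where $y$ runs over the vertices other than $o$ on the tree path from $x$ to
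$o$. The average of $\sigma$ over $K$ is
\begin{equation}\label{e:sbar}
  \bar\sigma(K)=\frac1{|K|}\sum_{y\ne o}a(y)^2 .
\end{equation}
By an \emph{$\ell$-box} we mean a translate of $\{1,\dots,\ell\}^d$. Given
integers $n,v,\ell\ge1$, we call $K$ \emph{good} if
\begin{itemize}
\item[(i)] $v\le|K|<2v$;
\item[(ii)] no $\ell$-box contains $v/4$ or more vertices of $K$;
\item[(iii)] $\bar\sigma(K)\le n/2$.
\end{itemize}

\begin{lemma}\label{lem-good}
If $K$ is good, then for every $f:K\to\R^d$,
\[
  \frac{\ell^2|K|}{64}\le\sum_{x\in K}|x-f(x)|^2+n\,\Ec_K(f),
\]
where $\Ec_K$ is the energy on the edges of $K$.
\end{lemma}

\begin{proof}
Let $K'=\{x\in K:\sigma(x)\le n\}$. By (i) and (iii), $|K'|\ge v/2$. Write $y^+$
for the parent of $y$. For $x\in K'$, the Cauchy--Schwarz inequality along the
path from $x$ to $o$ gives
\[
  |f(x)-f(o)|^2\le n\sum_y\frac{|f(y)-f(y^+)|^2}{a(y)}.
\]
Each $y$ lies on the paths of exactly $a(y)$ vertices. Hence
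$\sum_{x\in K'}|f(x)-f(o)|^2\le n\,\Ec_K(f)$.

The lattice points at distance less than $\ell/2$ from $f(o)$ lie in an
$\ell$-box. By (ii), at least $v/4\ge|K|/8$ vertices of $K'$ are at distance at
least $\ell/2$ from $f(o)$. Therefore
\[
  \frac{\ell^2|K|}{32}\le\sum_{x\in K'}|x-f(o)|^2
  \le2\sum_{x\in K}|x-f(x)|^2+2n\,\Ec_K(f).\qedhere
\]
\end{proof}

\subsection{Good clusters}\label{sec-good}

Let $\chi_j(p)=\bE_p|\Cc|^j$. Each $\chi_j$ is continuous on $[0,p_c)$, equals
$1$ at $p=0$, and diverges at $p_c$. We use the tree-graph bounds \cite{AN84}
\begin{equation}\label{e:tree}
  \chi_2\le\chi_1^3,\qquad\chi_3\le3\chi_1^5 .
\end{equation}

\begin{prop}\label{prop-good}
Let $d\in\{3,4,5\}$. For all large $n$ there are $p<p_c$ and integers
$v,\ell\ge1$ such that
\[
  \ell^2\,\bP_p(\Cc\text{ is good})\ge c\,n^{\frac{6-d}{3d}}(\log n)^{-17/3}.
\]
\end{prop}

\begin{proof}
\emph{Choice of $p$ and $v$.} Put $N=n(\log n)^{-2}$. If $d=3$, let $j=2$ and
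choose $p$ with $\chi_2(p)=N$. If $d\in\{4,5\}$, let $j=1$ and choose $p$ with
$\chi_1(p)=N^{1/3}$. In both cases $\chi_1\le\chi_2\le N$, by \eqref{e:tree}.
Write $\theta(u)=\bP_p(|\Cc|\ge u)$, so that $\theta(u)\le\chi_ju^{-j}$.

By \eqref{e:tree}, $\bE_p[\,|\Cc|^j;|\Cc|\ge u\,]\le3\chi_1^5u^{j-3}$. This is
at most $\chi_j/2$ when $u=u_j$, where $u_1=3\chi_1^2$ and $u_2=6\chi_1^5$.
There are $O(\log n)$ powers of two below $u_j$. So one of them, $v\le u_j$,
satisfies
\begin{equation}\label{e:rho}
  \rho:=\bP_p(v\le|\Cc|<2v)\ge\frac{c\,\chi_j}{v^j\log n}.
\end{equation}
Since $\rho\le1$, for large $n$ we have $n^{1/4}\le v\le6n^5$, and hence also
$\rho\ge n^{-11}$.

\medskip\noindent\emph{Condition (ii).} Define
\[
  J=\lceil(\log n)^2\rceil,\qquad
  u=\Big\lfloor\frac v{4\Delta J}\Big\rfloor,\qquad
  \ell=\Big\lfloor\Big(\frac{u^{j+1}}{3\chi_j}\Big)^{1/d}\Big\rfloor .
\]
By \eqref{e:rho}, $\chi_j\le Cv^j\log n$. So $u$ and $\ell$ tend to infinity
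with $n$, and
\begin{equation}\label{e:ell}
  \ell^d\ge\frac{c\,v^{j+1}}{\chi_j(\log n)^6}.
\end{equation}

Fix an $\ell$-box $\Lambda$, and let $F_u$ be the event that some cluster has at
least $u$ vertices in $\Lambda$. Markov's inequality gives
\[
  \bP_p(F_u)\le\ell^d\theta(u)/u\le\tfrac13 .
\]
Suppose that some cluster has at least $\Delta uJ$ vertices in $\Lambda$, and
take a rooted spanning tree of it. Find a vertex, as far from the root as
possible, whose subtree has at least $u$ vertices in $\Lambda$. That subtree has
at most $1+\Delta(u-1)\le\Delta u$ vertices in $\Lambda$. We remove it and
repeat. This can be done $J$ times, and so $F_u$ occurs $J$ times disjointly. By
the BK inequality, the probability of this is at most $3^{-J}$.

Now $\Delta uJ\le v/4$. A cluster of $0$ that satisfies (i) lies within distance
$2Lv$ of the origin, and the number of $\ell$-boxes that meet this region is
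bounded by a power of $n$. Hence, for large $n$, the probability that $\Cc$
satisfies (i) but not (ii) is at most $n^C3^{-J}\le\rho/4$.

\medskip\noindent\emph{Condition (iii).} Suppose that $\Cc$ satisfies (i), that
$0\ne o$, and that $a(0)\ge k$. The subtree of $0$ has at least $k$ vertices.
The rest of the spanning tree is connected, contains a neighbour of $0$, and has
at least $v/2$ vertices. These two trees are disjoint, so by the BK inequality
the event has probability at most $\Delta\,\theta(k)\,\theta(v/2)$. We multiply
by $2k-1$ and sum over $k$. By \eqref{e:mtp} and \eqref{e:sbar},
\[
  \bE_p\big[\bar\sigma(\Cc)\,;\,v\le|\Cc|<2v\big]
  \le\Delta\,\chi_2\,\theta(v/2)\le CN\rho\log n ,
\]
where the last step uses \eqref{e:rho}. By Markov's inequality, the probability
that $\Cc$ satisfies (i) but not (iii) is at most $C\rho/\log n$. For large $n$
this is at most $\rho/4$.

\medskip\noindent\emph{Conclusion.} We have shown that $\Cc$ is good with
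probability at least $\rho/2$. By \eqref{e:rho} and \eqref{e:ell}, and since
$d\ge3$,
\[
  \ell^2\rho\ge c\,(\log n)^{-5}\,\chi_j^{1-2/d}\,v^{2(j+1)/d-j}.
\]
If $d=3$ and $j=2$, the power of $v$ vanishes and $\chi_2^{1/3}=N^{1/3}$. If
$d\in\{4,5\}$ and $j=1$, the power of $v$ is $4/d-1\le0$. Since
$v\le3\chi_1^2$, we then have
$\chi_1^{1-2/d}v^{4/d-1}\ge c\,\chi_1^{6/d-1}$. In both cases,
\[
  \ell^2\rho\ge c\,(\log n)^{-5}N^{\frac{6-d}{3d}} .
\]
The proposition follows, since $(6-d)/(3d)\le\frac13$.
\end{proof}

\subsection{Completion of the proof}

Take $p,v,\ell$ from Proposition~\ref{prop-good}. Let $p'\in[p,p_c)$, and couple
the two percolations monotonically. Let $\Gamma$ be a $p'$-cluster, and let
$n_\Gamma$ be the number of its vertices that lie in good $p$-clusters.

If $\Gamma$ has an edge, apply Lemma~\ref{lem-K} with $\phi(x)=x$, for which
$\Ec(\phi)\le\frac12\Delta L^2|\Gamma|$. Then apply Lemma~\ref{lem-good}, with
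the resulting $f$, to each good $p$-cluster contained in $\Gamma$. These
clusters are disjoint, so
\[
  \frac{\ell^2n_\Gamma}{64}
  \le\frac\Delta2\sum_{x\in\Gamma}\big(E^x|X_n-x|^2+L^2\big),
\]
where the walk is on $\Gamma$. This also holds when $\Gamma$ is a single vertex,
since then $n_\Gamma=0$.

We take $\Gamma$ to be the $p'$-cluster of $0$, divide by $|\Gamma|$, and take
expectations. By \eqref{e:mtp},
\[
  \frac{\ell^2}{32\Delta}\,\bP_p(\Cc\text{ is good})\le E^*_{p'}|X_n|^2+L^2 .
\]
The right side is a polynomial in $p'$, because the first $n$ steps of the walk
depend on finitely many edges. We may therefore let $p'\uparrow p_c$.
Proposition~\ref{prop-good} now gives \eqref{e:msd} for all large $n$. \qed

\end{document}
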